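\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cc}{\mathfrak{G}}
\newcommand{\Q}{\mathbb{Q}}

\title[Faithful actions on truncated DGA's]{Faithful actions on Differential Graded Algebras of top degree six determine co-Hopfian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Costoya and Viruel that the groups in a large class are determined by the differential graded $\Q$-algebras on which they act faithfully. Two families of relations in degree six turn a connected graph into a simply connected commutative differential graded algebra with exactly the same automorphism group, and the theorem follows at once.
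\end{abstract}

\maketitle

\section{Introduction}

Given a category $\mathcal C$, one may attach to each group the collection of objects of $\mathcal C$ on which it acts faithfully, and ask how much of the group this collection remembers. Linear actions are known to lose information: by Hertweck \cite{Hertweck}, even the integral group ring does not determine a finite group. We are concerned here with differential graded $\Q$-algebras (DGA's).

\begin{question}\label{question}
If two groups act faithfully on the same DGA's, must they be isomorphic?
\end{question}

Costoya and Viruel \cite{CV} gave an affirmative answer for a class $\Cc$ of groups, recalled in Definition \ref{def:C}. They associate to a connected locally finite graph $\G$ a Sullivan algebra with generators of degrees between $8$ and $119$. The main step, which rests on the computations of \cite[Section 2]{CV2}, is that its automorphism group is $K\rtimes\Aut(\G)$ with $K$ abelian and torsion-free. A hypothesis on normal subgroups then disposes of $K$.

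Normal subgroups of this kind also appear in later constructions from graphs, such as the coalgebras of \cite{CMV} and the truncated monomial algebras of \cite{DLM}. They can be avoided by appealing to the much harder theorem that every group is the automorphism group of a field of characteristic zero (see \cite{DG,KS}), a field being a DGA concentrated in degree $0$.

In this paper we use none of these results. We write down a DGA whose automorphism group is $\Aut(\G)$ itself, and we verify this by reading off two coefficients. This proves \cite[Theorem 1.2]{CV}, which is the equivalence of i) and ii) below, together with the refinement iii).

\begin{theorem}\label{main}
Let $G$ and $H$ belong to $\Cc$. Then the following are equivalent:
\begin{itemize}
\item[i)] $G\cong H$.
\item[ii)] $G$ and $H$ act faithfully on the same {\rm DGA}'s. That is, for each {\rm DGA} $(A,d)$, the group $\Aut(A,d)$ contains a copy of $G$ exactly when it contains a copy of $H$.
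\item[iii)] $G$ and $H$ act faithfully on the same simply connected commutative {\rm DGA}'s that vanish above degree $6$.
\end{itemize}
\end{theorem}

Several ideas are borrowed. The passage through graphs and the final co-Hopfian argument are those of \cite{CV}. Using cubes to force an automorphism to permute the vertices comes from \cite{CV2}. Excluding rescalings by tying products of odd generators to polynomials in even ones is the mechanism of the rigid algebra of Arkowitz and Lupton \cite{AL}, on which \cite{CV2} builds. The simplification comes from giving up freeness, which Theorem \ref{main} does not require, and imposing relations only in the top degree, where they are automatically compatible with the product and the differential.

Section \ref{sec:C} recalls the class $\Cc$, Section \ref{sec:DGA} contains the construction, and Theorem \ref{main} is deduced in Section \ref{sec:main}.

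\section{Graphs and the class $\Cc$}\label{sec:C}

Our graphs $\G=(V,E)$ are simple and undirected, and may be infinite. For $v,w\in V$ we put $a_{vw}=1$ if $\{v,w\}\in E$, and $a_{vw}=0$ otherwise. Thus $a_{vw}=a_{wv}$, and $\Aut(\G)$ consists of the permutations $\sigma$ of $V$ with $a_{\sigma(v)\sigma(w)}=a_{vw}$ for all $v\neq w$. A graph is \emph{locally finite} when each vertex has finitely many neighbours. A group is \emph{co-Hopfian} when all its injective endomorphisms are surjective.

\begin{definition}[{\cite[Definition 2.3]{CV}}]\label{def:C}
The class $\Cc$ consists of the groups $G$ such that:
\begin{itemize}
\item[i)] $G\cong\Aut(\G)$ for some connected locally finite graph $\G$;
\item[ii)] $G$ is co-Hopfian;
\item[iii)] the abelian normal subgroups of $G$ are torsion groups.
\end{itemize}
\end{definition}

Finite groups, Tarski groups and solvable Artinian groups are examples \cite[Section 2]{CV}. We shall need neither local finiteness nor condition iii).

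\section{From graphs to truncated DGA's}\label{sec:DGA}

Differentials have degree $+1$, and automorphisms of a DGA are algebra automorphisms that preserve degrees and commute with $d$. Commutativity is understood in the graded sense. A non-negatively graded DGA is \emph{simply connected} if $A^0=\Q$ and $A^1=0$.

\begin{theorem}\label{realization}
For every connected graph $\G=(V,E)$ there is a simply connected commutative {\rm DGA} $(A,d)$, vanishing above degree $6$, with
$$\Aut(A,d)\cong\Aut(\G).$$
If $\G$ is finite, then $A$ is finite-dimensional.
\end{theorem}

\begin{proof}
If $|V|\leq 1$, take $A=\Q$. Otherwise every vertex has a neighbour. Let $F=\Lambda(x_v,y_v\mid v\in V)$ be the free commutative graded algebra with
$$|x_v|=2,\qquad |y_v|=3,\qquad d(x_v)=y_v,\qquad d(y_v)=0.$$
Define $A$ by discarding all degrees above $6$ and imposing the following relations, both of degree $6$:
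\begin{align}
x_v^3&=0 &&(v\in V),\label{cube}\\
y_vy_w&=a_{vw}\,(x_v^2x_w-x_vx_w^2) &&(v\neq w).\label{edge}
\end{align}
The graded subspace $I$ that we factor out satisfies $F^{\geq 7}\subseteq I\subseteq F^{\geq 6}$. Since $F^0=\Q$ and $d$ raises degrees, $I$ is an ideal stable under $d$. Hence $A=F/I$ is a simply connected commutative DGA, finite-dimensional when $V$ is finite.

The $x_v$ form a basis of $A^2$. A basis of $F^6$ is given by the cubic monomials in the $x_v$ and one product $y_vy_w$ for each unordered pair of distinct vertices. Both sides of \eqref{edge} change sign when $v$ and $w$ are exchanged, so \eqref{edge} is a single relation for each such pair, and it merely eliminates $y_vy_w$. Therefore \emph{the cubic monomials in the $x_v$, other than the cubes, form a basis of $A^6$}. Coefficients below refer to this basis.

Each $\sigma\in\Aut(\G)$ permutes the relations, and so defines $f_\sigma\in\Aut(A,d)$ by $f_\sigma(x_v)=x_{\sigma(v)}$ and $f_\sigma(y_v)=y_{\sigma(v)}$. The map $\sigma\mapsto f_\sigma$ is an injective homomorphism. We show that every $f\in\Aut(A,d)$ lies in its image.

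Fix $v$ and write $f(x_v)=\sum_u c_ux_u$, a finite nonzero sum. By \eqref{cube} we have $f(x_v)^3=0$. For $u\neq w$, the coefficient of $x_u^2x_w$ in this cube is $3c_u^2c_w$, so exactly one $c_u$ is nonzero. As $f$ is bijective on $A^2$ and commutes with $d$, there are a permutation $\sigma$ of $V$ and nonzero scalars $\lambda_v$ such that
$$f(x_v)=\lambda_vx_{\sigma(v)},\qquad f(y_v)=\lambda_vy_{\sigma(v)}.$$

Now apply $f$ to \eqref{edge}. The left-hand side becomes $\lambda_v\lambda_w\,y_{\sigma(v)}y_{\sigma(w)}$, which we expand by \eqref{edge} again. Comparing the coefficients of $x_{\sigma(v)}^2x_{\sigma(w)}$ on the two sides gives $\lambda_v\lambda_w\,a_{\sigma(v)\sigma(w)}=\lambda_v^2\lambda_w\,a_{vw}$, that is,
$$a_{\sigma(v)\sigma(w)}=\lambda_v\,a_{vw}\qquad(v\neq w).$$
Since $\lambda_v\neq0$, the numbers $a_{\sigma(v)\sigma(w)},a_{vw}\in\{0,1\}$ vanish together, so $\sigma\in\Aut(\G)$. Taking for $w$ a neighbour of $v$, we get $\lambda_v=1$. Hence $f=f_\sigma$.
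\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Clearly i) implies ii), and ii) implies iii). Suppose that iii) holds. By Definition \ref{def:C} and Theorem \ref{realization}, $G\cong\Aut(A,d)$ for some DGA of the kind considered in iii). Then $G$ acts faithfully on $(A,d)$, hence so does $H$, and we obtain an embedding $\beta\colon H\to G$. By symmetry there is an embedding $\alpha\colon G\to H$. The injective endomorphism $\beta\alpha$ of the co-Hopfian group $G$ is surjective. So $\beta$ is surjective, and is therefore an isomorphism. \qed

\begin{remark}
Every group is the automorphism group of a graph \cite{deGroot,Sabidussi}. That graph may be taken connected, since the complement of a disconnected graph is connected and has the same automorphisms. With this classical fact, the argument above shows that \emph{two arbitrary groups satisfy {\rm ii)}, or {\rm iii)}, if and only if each embeds in the other}; the ``if'' part follows by restricting actions. Theorem \ref{main} therefore holds for any two groups of which at least one is co-Hopfian. Some such hypothesis is needed, because the free groups of ranks $2$ and $3$ embed in each other.
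\end{remark}

\begin{remark}
Theorem \ref{realization} concerns strict automorphisms, as does Theorem \ref{main}. The algebra attached to a graph with an edge is not a Sullivan algebra, and the theorem is not a substitute for the results of \cite{CV2} on self-homotopy equivalences.
\end{remark}

\end{document}
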